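\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Sharpness of the $A_1$ bound: a short proof]
{A short proof of the sharpness of the weak type $A_1$ bound for the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lerner, Nazarov and Ombrosi proved that the norm of the Hilbert transform from $L^1(w)$ to $L^{1,\infty}(w)$ can be of order $[w]_{A_1}\log({\rm e}+[w]_{A_1})$. We give a short elementary proof, in which both the weight and the test function are explicit step functions.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ and $H$ denote the maximal operator and the Hilbert transform on the line,
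$$Mf(x)=\sup_{Q\ni x}\frac{1}{|Q|}\int_Q|f(y)|\,dy,\qquad Hf(x)=\text{P.V.}\int_{\mathbb R}\frac{f(y)}{x-y}\,dy,$$
where $Q$ runs over intervals. For a weight $w$, that is, a locally integrable function $w\ge 0$, we write $w(E)=\int_Ew$ and
$$[w]_{A_1}=\|Mw/w\|_{L^\infty},\qquad \|g\|_{L^{1,\infty}(w)}=\sup_{\alpha>0}\alpha\,w\{|g|>\alpha\}.$$

By a theorem of C. Fefferman and E. Stein \cite{FS}, $M$ maps $L^1(Mw)$ to $L^{1,\infty}(w)$, uniformly in $w$. Hence its norm from $L^1(w)$ to $L^{1,\infty}(w)$ is at most $C[w]_{A_1}$. The analogues of these two statements for $H$ are called the Muckenhoupt--Wheeden conjecture and the weak Muckenhoupt--Wheeden conjecture. Both are false. The first was refuted by M.~Reguera and C.~Thiele \cite{RT}, following a dyadic example in \cite{R}. The second was refuted by F.~Nazarov, A.~Reznikov, V.~Vasyunin and A.~Volberg \cite{NRVV1,NRVV2}, who showed by the Bellman function method that some power of $\log[w]_{A_1}$ must be lost.

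To measure this loss, set
$$\varphi_H(t)=\sup_{[w]_{A_1}\le t}\|H\|_{L^1(w)\to L^{1,\infty}(w)}\qquad(t\ge 1).$$
A.~Lerner, S.~Ombrosi and C.~P\'erez \cite{LOP} obtained the upper bound $\varphi_H(t)\le Ct\log({\rm e}+t)$. The matching lower bound is due to A.~Lerner, F.~Nazarov and S.~Ombrosi \cite{LNO}, and the purpose of this note is to give a simpler proof of it.

\begin{theorem}[\cite{LNO}]\label{main}
There is an absolute constant $c>0$ such that
$$\varphi_H(t)\ge c\,t\log({\rm e}+t)\qquad(t\ge 1).$$
\end{theorem}

The proof in \cite{LNO}, the only one for $H$ that we know of, is indirect. Extrapolation and duality reduce the theorem to two $L^2$ estimates for an auxiliary $A_2$ weight. This weight is built recursively, with prescribed averages of $w$ and $w^{-1}$, and the norm of $M$ on $L^2(w^{-1})$ is then bounded by means of a Sawyer type testing condition. For Haar multipliers, explicit examples were later found by A.~Os\k{e}kowski \cite{O1}.

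Here we write down an $A_1$ weight $w$ and a function $f$, and estimate $Mw$ and $Hf$ pointwise. The only tool used is Chebyshev's inequality. The function $f$ is a sum of pieces of mean zero, arranged so that the Hilbert transform of every piece is positive on the set where $w$ is largest. As a result, there are no signs to choose and no interactions between pieces to control.

Several ingredients come from earlier work. The nested intervals used below, together with the short interval adjacent to each middle third, are those of Reguera and Thiele \cite{RT}, who put a different weight on them. From \cite{LNO} we take the idea of a periodic weight with about $t$ generations, which on the gaps is about $t$ times smaller than its maximal function. Producing the logarithm from a sum of independent random variables is a device used by Os\k{e}kowski for the dyadic square function \cite{O2}. Our estimate of this sum is the classical one for the St.~Petersburg game \cite[Chapter X]{F}.

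\section{Proof of Theorem \ref{main}}
\subsection{An overview of the proof}
For every integer $n\ge 2$ we construct a weight $w$ and a compactly supported step function $f$ such that
\begin{equation}\label{three}
\|f\|_{L^1(w)}=\frac23,\qquad [w]_{A_1}\le 18n,\qquad w\{Hf>\log n-4\}\ge\frac{3n}{4}.
\end{equation}
These three properties are proved in the next three subsections, in this order.

They imply the theorem. Indeed, if $n\ge{\rm e}^8$, then (\ref{three}) gives
$$\varphi_H(18n)\ge\frac98\,n(\log n-4)\ge\frac12\,n\log n.$$
Since $\varphi_H$ is non-decreasing, the choice $n=\lfloor t/18\rfloor$ settles the case of large $t$. For $t$ in a bounded range it suffices to take $w\equiv1$, which shows that $\varphi_H(t)\ge\|H\|_{L^1\to L^{1,\infty}}>0$.

\subsection{Construction of the weight and the function}
Divide an interval $I=[a,b)$ into $3n$ equal half-open intervals, and label them from left to right by
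$$I_{1-n},\dots,I_0,\quad I_1,\dots,I_n,\quad I_{n+1},\dots,I_{2n}.$$
The intervals $I_1,\dots,I_n$ fill the middle third of $I$, and we call them the children of $I$. Put
$$f_I=\chi_{I_0}-\chi_{I_{1-n}}.$$
This function vanishes outside the left third of $I$ (see Figure \ref{fig}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.95cm]
\draw (0,0)--(12,0);
\foreach \x in {0,...,12} \draw (\x,2pt)--(\x,-2pt);
\foreach \x in {0,4,8,12} \draw (\x,5pt)--(\x,-5pt);
\draw[line width=1.8pt] (4,0)--(8,0);
\node at (0.5,0.4) {$-1$};
\node at (3.5,0.4) {$+1$};
\node at (6,0.45) {children of $I$};
\node at (0.5,-0.5) {$I_{1-n}$};
\node at (3.5,-0.5) {$I_0$};
\node at (4.5,-0.5) {$I_1$};
\node at (6,-0.5) {$\dots$};
\node at (7.5,-0.5) {$I_n$};
\node at (11.5,-0.5) {$I_{2n}$};
\end{tikzpicture}
\caption{The children of $I$ and the non-zero values of $f_I$.}
\label{fig}
\end{figure}

Let ${\mathcal F}_0=\{[m,m+1):m\in{\mathbb Z}\}$, and let ${\mathcal F}_{l+1}$ consist of all children of the intervals in ${\mathcal F}_l$. The intervals in ${\mathcal F}_l$ are pairwise disjoint. Denote their union by $E_l$, so that ${\mathbb R}=E_0\supset E_1\supset\dots\supset E_n$. Each step keeps one third of every interval, and therefore
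\begin{equation}\label{size}
|I\cap E_j|=3^{l-j}|I|\qquad(I\in{\mathcal F}_l,\ j\ge l).
\end{equation}

Define
$$w=\sum_{l=0}^{n-1}3^l\chi_{E_l\setminus E_{l+1}}+n3^n\chi_{E_n},\qquad
f=\sum_{l=0}^{n-1}\ \sum_{I\in{\mathcal F}_l,\ I\subset[0,1)}f_I.$$
The left third of an interval $I\in{\mathcal F}_l$, $l<n$, lies in $E_l\setminus E_{l+1}$, where $w=3^l$. In particular, these left thirds are disjoint from each other and from $E_n$. Since $\int|f_I|=\frac{2}{3n}|I|$, we get from (\ref{size}) that
$$\|f\|_{L^1(w)}=\sum_{l=0}^{n-1}3^l\,\frac{2}{3n}\,|[0,1)\cap E_l|=\frac23.$$

\subsection{Estimate of the maximal operator}
The second property in (\ref{three}) is the following statement.

\begin{prop}\label{max}
We have $Mw\le 18n\,w$ on ${\mathbb R}$.
\end{prop}

\begin{proof}
On $E_n$ the weight takes its largest value, so $Mw\le w$ there. Let $x\in E_l\setminus E_{l+1}$, where $0\le l<n$. We claim that
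\begin{equation}\label{layer}
M(3^j\chi_{E_j})(x)\le 3^{l+2}\qquad(0\le j\le n).
\end{equation}
This is obvious for $j\le l+2$. Let $j>l+2$, and let $Q$ be an interval containing $x$. The set $E_j$ is covered by the middle thirds of the intervals $I\in{\mathcal F}_{l+1}$, and $x$ belongs to none of these intervals $I$. Hence, if $Q$ meets $I\cap E_j$, it joins the middle third of $I$ to a point outside $I$, and so $|Q\cap I|\ge|I|/3$. In this case, by (\ref{size}),
$$3^j|Q\cap I\cap E_j|\le 3^j|I\cap E_j|=3^{l+1}|I|\le 3^{l+2}|Q\cap I|.$$
Summing over all such $I$ gives $3^j|Q\cap E_j|\le 3^{l+2}|Q|$, which is (\ref{layer}).

Now $w\le\sum_{j=0}^{n-1}3^j\chi_{E_j}+n3^n\chi_{E_n}$, and therefore (\ref{layer}) yields
\[
Mw(x)\le 2n\,3^{l+2}=18n\,w(x).\qedhere
\]
\end{proof}

\subsection{Estimate of the Hilbert transform}
We first consider a single function $f_I$.

\begin{prop}\label{piece}
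Let $x$ lie outside the closure of the left third of $I$. Then $Hf_I(x)>0$. If, in addition, $x\in I_k$ with $1\le k\le n$, then
$$Hf_I(x)\ge\frac{1}{k+1}-\frac1n.$$
\end{prop}

\begin{proof}
Let $h=|I_0|$ and $s=(n-1)h$, so that $I_{1-n}=I_0-s$. Then
$$Hf_I(x)=\int_{I_0}\Big(\frac{1}{x-y}-\frac{1}{x-y+s}\Big)dy=\int_{I_0}\frac{s}{(x-y)(x-y+s)}\,dy.$$
Both $y$ and $y-s$ belong to the left third of $I$, so they lie on the same side of $x$, and the integrand is positive. If $x\in I_k$, then $0<x-y\le(k+1)h$, and hence
\[
Hf_I(x)\ge\frac{n-1}{(k+1)(k+n)}=\frac1{k+1}-\frac1{k+n}\ge\frac1{k+1}-\frac1n.\qedhere
\]
\end{proof}

We can now prove the third property in (\ref{three}). Let $E=[0,1)\cap E_n$. Every $x\in E$ determines a chain of intervals
$$[0,1)=I^0\supset I^1\supset\dots\supset I^n\ni x,\qquad I^{l}=(I^{l-1})_{k_l},$$
with digits $k_l=k_l(x)\in\{1,\dots,n\}$. Apart from finitely many points, $E$ avoids the closed left thirds of all the intervals $I$ occurring in the definition of $f$. By Proposition \ref{piece}, we may thus discard all terms of $Hf(x)$ except those coming from $I^0,\dots,I^{n-1}$, and we obtain
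\begin{equation}\label{sum}
Hf(x)\ge S(x)-1\quad\text{for a.e. }x\in E,\quad\text{where}\quad S=\sum_{l=1}^n\frac{1}{k_l+1}.
\end{equation}

The set $E$ consists of $n^n$ intervals of equal length, one for each sequence $(k_1,\dots,k_n)$. Hence, with respect to normalized Lebesgue measure on $E$, the digits are independent and uniformly distributed on $\{1,\dots,n\}$. It follows that
$${\mathbb E}\,S=\sum_{k=1}^n\frac1{k+1}>\log n-1,\qquad \operatorname{Var}S\le\sum_{k=1}^n\frac1{(k+1)^2}<1.$$
By Chebyshev's inequality, $S>{\mathbb E}\,S-2>\log n-3$ on a subset of $E$ of measure at least $\frac34|E|=\frac34\,3^{-n}$. By (\ref{sum}), $Hf>\log n-4$ almost everywhere on this subset. Since $w=n3^n$ on $E$, we conclude that
$$w\{Hf>\log n-4\}\ge\frac{3n}{4}.$$
This finishes the proof of (\ref{three}) and of Theorem \ref{main}. \qed

\begin{remark}
The same function $f$ gives an explicit counterexample to the original Muckenhoupt--Wheeden conjecture, and so recovers the theorem of \cite{RT}. Let $u=3^n\chi_{E_n}$. By (\ref{layer}), $Mu\le 9w$ outside $E_n$, and hence $\|f\|_{L^1(Mu)}\le 6$. On the other hand, $u\{Hf>\log n-4\}\ge\frac34$.
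\end{remark}

\begin{thebibliography}{99}

\bibitem{FS}
C. Fefferman and E.M. Stein, {\it Some maximal inequalities}, Amer. J. Math. {\bf 93} (1971), 107--115.

\bibitem{F}
W. Feller, {\it An introduction to probability theory and its applications}, Vol.~I, 3rd ed., Wiley, New York, 1968.

\bibitem{LNO}
A.K. Lerner, F. Nazarov and S. Ombrosi, {\it On the sharp upper bound related to the weak Muckenhoupt--Wheeden conjecture}, Anal. PDE {\bf 13} (2020), no.~6, 1939--1954.

\bibitem{LOP}
A.K. Lerner, S. Ombrosi and C. P\'erez, {\it $A_1$ bounds for Calder\'on--Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. {\bf 16} (2009), 149--156.

\bibitem{NRVV1}
F. Nazarov, A. Reznikov, V. Vasyunin and A. Volberg, {\it A Bellman function counterexample to the $A_1$ conjecture: the blow-up of the weak norm estimates of weighted singular operators}, arXiv:1506.04710.

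\bibitem{NRVV2}
F. Nazarov, A. Reznikov, V. Vasyunin and A. Volberg, {\it On weak weighted estimates of the martingale transform and a dyadic shift}, Anal. PDE {\bf 11} (2018), 2089--2109.

\bibitem{O1}
A. Os\k{e}kowski, {\it Explicit counterexamples to the weak Muckenhoupt--Wheeden conjecture}, Math. Z. {\bf 298} (2021).

\bibitem{O2}
A. Os\k{e}kowski, {\it On the weighted weak-type constant for the dyadic square function}, arXiv:2609.14430.

\bibitem{R}
M.C. Reguera, {\it On Muckenhoupt--Wheeden conjecture}, Adv. Math. {\bf 227} (2011), 1436--1450.

\bibitem{RT}
M.C. Reguera and C. Thiele, {\it The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. {\bf 19} (2012), 1--7.

\end{thebibliography}

\end{document}
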